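\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}\newcommand{\F}{\mathbf F}
\newcommand{\cO}{\mathcal O}\newcommand{\cV}{\mathcal V}\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\fH}{\mathfrak H}\newcommand{\fh}{\mathfrak h}\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}\newcommand{\fX}{\mathfrak X}\newcommand{\sH}{\mathsf H}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\Res}{\operatorname{Res}}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}
\newcommand{\sub}[1]{\par\bigskip\noindent\textbf{#1}}
\title{Companion forms and the canonical modules of $p$-adic Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{Abstract.}
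Ohta proved that an Eisenstein component of Hida's Hecke algebra is
Gorenstein if its forms (mod $p$) having companions span a line. We show
that companion forms describe the canonical module whether or not this
holds, and for every tame level: it is isomorphic to the annihilator of the
forms having cuspidal companions. This gives a necessary and sufficient
condition for the Gorenstein property. We also prove the converse of Ohta's
criterion in terms of Bernoulli numbers, which answers a question of his.
For the components that he considered, the Cohen--Macaulay type is at most
the dimension of the space of forms (mod $p$) having companions, and is in
fact logarithmically bounded in terms of it.

\medskip
\noindent\textbf{Mathematics Subject Classification 2020.} 11F33, 11F80, 11R23.

\section*{Introduction}

Congruences between Eisenstein series and cusp forms are a main source of
information on cyclotomic fields, as in the work of Mazur and Wiles [MW].
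The finer information depends on whether the Hecke algebras involved are
Gorenstein. For the algebra acting on all modular forms, Skinner and Wiles
[SW] obtained this property when a certain Bernoulli number is prime to
$p$. Ohta [O2], [O3] then found a sufficient condition in terms of companion
forms. Later Wake [Wa] showed that the Gorenstein property forces an even
eigenspace of a class group to vanish, and that it can fail. The converse
is due to Wake and Wang-Erickson [WW]. These results, like that of [O2],
concern primitive Eisenstein series of a level $N$ with $p\nmid\phi(N)$.

In this paper we return to companion forms, and determine what they say
about the Hecke algebra when Ohta's condition is not assumed.

\medskip
Fix a prime $p\geq5$ and an arbitrary positive integer $N$ prime to $p$.
Let $\fm$ be a maximal ideal of Hida's ordinary Hecke algebra of tame level
$N$, of residual weight $k$. In this introduction we suppose that $\fm$ is
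Eisenstein, that $3\leq k\leq p-1$, and that $\fm$ is not the ideal of the
constant form $1$ (mod $p$). The text allows other weights and
non-Eisenstein ideals.

Let $M\supseteq S$ be the $\fm$-components of the spaces of ordinary
$\Lambda$-adic modular forms and cusp forms, and let $\fH$ and $\fh$ be
their Hecke algebras. Then $M$ is the canonical module of $\fH$, and its
minimal number of generators $t(\fm)$ is the Cohen--Macaulay type of $\fH$.
Thus $\fH$ is Gorenstein exactly when $t(\fm)=1$.

Put $k'=p+1-k$ and $\theta=q\,d/dq$. A companion of a form $f$ (mod $p$) of
weight $k$ is a form $g$ of weight $k'$ with $\theta g=\theta^{k'}f$. Let
$c(\fm)$ be the dimension of the space of $f$ in the $\fm$-component that
have a companion. There is a corresponding Eisenstein maximal ideal $\fm'$
in weight $k'$, with cuspidal Hecke algebra $\fh'$. Ohta's theorem
[O2, (3.3.2)] asserts that $t(\fm)=1$ if $c(\fm')=1$, a hypothesis which
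implies $c(\fm)=1$.

Companions can be defined in the same way for $f\in M\otimes_\Lambda A$,
where $A$ is any finite $\Lambda$-module; see 1.2. Let
$\cC\subseteq\cC_0$ be the ideals of $\fH$ annihilating, respectively, all
such forms having a companion, and all those having a \emph{cuspidal}
companion.

\begin{stmt}{Theorem 1}
There are isomorphisms of $\fH$-modules
\[ M\cong\cC_0,\qquad S\cong\cC . \]
Hence $\fH$ is Gorenstein if and only if $\cC_0$ is principal, and $\fh$
(if non-zero) is Gorenstein if and only if $\cC$ is principal. In all cases,
each of $\fH/\cC_0$ and $\fh/\cC\fh$ is zero or a Gorenstein ring of
dimension one.
\end{stmt}

For instance $\fh'=0$ implies that $\fH$ is Gorenstein, at every level.
For $N=1$, Ohta showed that $c(\fm)=1$ if $p\nmid B_k$ or $p\nmid B_{k'}$,
and left open whether this implication is strict [O2, (3.3.4)]. It is not:

\begin{stmt}{Theorem 2}
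We have $c(\fm)\geq\operatorname{rank}_\Lambda M/S$, with equality if and
only if $\fh=0$ or $\fh'=0$. In particular, for $N=1$ and
$4\leq k\leq p-3$,
\[ c(\fm)=1\iff p\nmid B_k\ \text{ or }\ p\nmid B_{k'} . \]
\end{stmt}

Our last result is a quantitative form of Ohta's theorem. It involves the
dimensions $r$ and $r'$ of two Selmer groups, defined in 4.2. For $N=1$ they
are the $p$-ranks of the $\omega^{1-k}$- and $\omega^{1-k'}$-eigenspaces of
the class group of $\Q(\mu_p)$, where $\omega$ is the Teichm\"uller
character.

\begin{stmt}{Theorem 3}
Suppose, as in {\rm [O2]}, that $p\nmid\phi(N)$ and that $\fm$ comes from a
primitive Eisenstein series of level $N$. Then
\[ t(\fm)\leq c(\fm). \]
More precisely, $t(\fm)=c(\fm)=1$ if $rr'=0$, and otherwise
\[ t(\fm)\leq r+1,\qquad
c(\fm)\geq1+\binom{r}{\lfloor r/2\rfloor}\binom{r'}{\lfloor r'/2\rfloor}. \]
\end{stmt}

So $c(\fm)$ grows at least exponentially with the type. On the way we show
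that $\cC$ is exactly the ideal on which the Galois representation splits at
$p$. This is an analogue of the tameness criterion of Gross [Gr] for
Eisenstein components and for forms that need not be eigenforms. We do not
know whether $t(\fm)\leq c(\fm)$ holds for the Eisenstein components of every
level.

\medskip
Ohta's proof uses a pairing of Ulmer [U] between modular forms and cusp forms
(mod $p$). Ours uses a \emph{symmetric} pairing $M\times M\to\Lambda$. We
prove that every ordinary form has a companion in a punctured neighbourhood
of the supersingular points, and the pairing is the obstruction to extending
this local companion. Theorem 2 comes from the symmetry, for which it is
essential that neither variable is required to be cuspidal.

The use of Artin--Schreier equations and Serre duality goes back to [Gr] and
[U], and the twist by $w_N$ is taken from [O2]. Serre duality over $\Lambda$
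was developed by Boxer and Pilloni [BP]. Using it, Castella and Wang-Erickson
[CW] constructed a self-dual complex of length one over $\Lambda$ whose
cohomology carries the representations that split at $p$, and proved
$R=\mathbf T$ theorems for it. The cuspidal part of our pairing is an object
of the same kind, and we claim no priority for the existence of such a
complex. We have not compared the two constructions. The bound
$t(\fm)\leq r+1$ also follows from Ohta's work [O4] on Sharifi's conjecture
in the cases treated there; our proof is different.

\medskip
Section 1 collects facts on $p$-adic modular forms and residues. In Section 2
we construct the pairing and determine its kernels. The general forms of
Theorems 1 and 2 are (3.1.2) and (3.2.1) in Section 3. Section 4 combines the
pairing with Galois deformations, and Theorem 3 is (4.3.2).

\section*{\S1. Preliminaries on $p$-adic modular forms}

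\sub{1.1. Notation.}
Let $\cO$ be the ring of integers of a sufficiently large finite extension
of $\Q_p$ containing the $N$-th roots of unity. Let $\varpi$ be a prime
element and $\F$ the residue field, and put $\Lambda=\cO[[1+p\Z_p]]$. Fix an
integer $k$, and let $\kappa:\Z_p^\times\to\Lambda^\times$ be the universal
character lifting $a\mapsto a^k$ (mod $\varpi$). Set
\[ \tau(a)=a\,\kappa(a)^{-1},\qquad
\kappa'(a)=a^2\kappa(a)^{-1}=\kappa(a)\tau(a)^2 . \]

We recall the theory of Katz and Hida; see [Ka], [Hi]. For $n\geq1$, let
$Z_n$ be the formal Igusa curve over $\Z_p$, cusps included. It classifies
ordinary elliptic curves $E$ with embeddings
$\alpha:\mu_N\hookrightarrow E$ and $\iota:\mu_{p^n}\hookrightarrow E$. As
$p\geq5$, it is a smooth affine formal scheme for every $N$, and it is
\'etale and Galois over $Z_1$. Let $V_n$ be its ring of functions, and $V$
the $p$-adic completion of $\bigcup V_n$. The $q$-expansion
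$F\mapsto\sum a(m;F)q^m$ embeds $V$ in $\Z_p[[q]]$ with torsion-free
cokernel.

Multiplying $\alpha$, resp.\ $\iota$, by $a$ defines operators $\dia a$,
resp.\ $\dia a_p$. The quotient by $\iota(\mu_p)$ defines a lifting $\varphi$
of Frobenius with $(\varphi F)(q)=F(q^p)$. We put
$U=p^{-1}\operatorname{Tr}_\varphi$, so that $U\varphi=1$. For a prime
$l\neq p$ we have $lT(l)=\pi_{1*}\pi_2^*$, where $\pi_1,\pi_2$ are the
projections of the usual correspondence (cf.\ [O2, 2.3]). By a Hecke operator
we mean a polynomial over $\Lambda$ in $U$, the $T(l)$ and the $\dia a$.

For a finite $\Lambda$-module $A$, put
\[ \cV(A)=\{F\in V\otimes_{\Z_p}A\mid \dia a_pF=\kappa(a)F
\text{ for all }a\in\Z_p^\times\}, \]
and let $\cV_0(A)$ be the submodule of elements vanishing at all cusps.
Define $\cV'(A)$ and $\cV_0'(A)$ likewise with $\kappa'$. By \'etale descent
these functors are exact. We extend them to finitely generated $A$ by passing
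to the limit.

Let $e=\lim U^{n!}$. Then $e\cV(\Lambda)\supseteq e\cV_0(\Lambda)$ are the
spaces of ordinary $\Lambda$-adic modular forms and cusp forms. They and
their quotient are finite and free over $\Lambda$, and their formation
commutes with $\otimes_\Lambda A$. Fix a maximal ideal $\fm$ of the Hecke
algebra of $e\cV(\Lambda)$, with residue field $\F$. Define $M$, $S$, $\fH$,
$\fh$ as in the introduction.

By a \emph{point of weight two} we mean a homomorphism
$\Lambda\to\cO_\varepsilon=\cO[\varepsilon]$ taking $\kappa(a)$ to
$a^2\varepsilon(a)$, where $\varepsilon$ is a Dirichlet character of conductor
$p^n$ with $n\geq2$. These points are Zariski dense. By Hida's control theorem,
$M\otimes\cO_\varepsilon$ is a Hecke direct summand of the space of classical
ordinary forms of weight two and level $Np^n$ with character $\varepsilon$ at
$p$. Over $\overline\Q_p$, this last space has the basis
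\[ f_0(q^d),\qquad dN_0\mid N, \tag{1.1.1} \]
where $f_0$ runs through its primitive forms, cuspidal or Eisenstein, and
$N_0p^n$ is the level of $f_0$.

We shall use the following conditions.
\begin{itemize}
\item[(H1)] $k\not\equiv2\pmod{p-1}$, or $U^2-\dia p\notin\fm$.
\item[(H2)] $M\otimes\F$ contains no non-zero constant.
\item[(H3)] No cusp form of weight two with complex multiplication belongs to
$\fm$.
\end{itemize}
Condition (H2) can fail only if $k\equiv0\pmod{p-1}$. Condition (H3) holds
if $\fm$ is Eisenstein and $k\not\equiv1\pmod{p-1}$. Indeed, the CM field of
an ordinary form of weight two is split at $p$. Its quadratic character would
be the ratio of the two residual characters, which is $\omega^{k-1}$ on
inertia at $p$. So all three conditions hold in the situation of the
introduction. \emph{We assume {\rm (H1)} from now on.}

\sub{1.2. Companions.}
For $j\geq1$ the operator $\binom\theta j$ preserves integral
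$q$-expansions. Hence it preserves $V$, and its values vanish at the cusps.
Moreover $\dia a_p\theta=a^2\theta\dia a_p$. Extend $\tau$ by zero to $\Z_p$.
Its Mahler expansion then gives a $\Lambda$-linear map
\[ x=\tau(\theta):\cV(A)\to\cV'_0(A),\qquad
x(F)=\sum_{p\nmid m}\tau(m)a(m;F)q^m . \]
It commutes with the $\dia a$, and $q$-expansions show that
\[ Ux=0,\qquad T(l)x=\tau(l)\,xT(l). \tag{1.2.1} \]

Put $u=\dia pU^{-1}\in\fH$. Let $M'\supseteq S'$ be the summands of
$e\cV'(\Lambda)$ and $e\cV_0'(\Lambda)$ on which $T(l)$, $U$, $\dia a$ have
the residual eigenvalues that $\tau(l)T(l)$, $u$, $\dia a$ have on $M$. They
may be zero. Let $\fH'$ and $\fh'$ be their Hecke algebras.

\medskip\noindent\textbf{Definition (1.2.2).}
Let $A$ be a finitely generated $\Lambda$-module. We call
$g\in M'\otimes A$ a \emph{companion} of $f\in M\otimes A$ if
\[ a(mp^j;g)=\tau(m)\,a(m;u^jf)\qquad(p\nmid m,\ j\geq0). \]
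Equivalently, $(1-\varphi U)U^jg=x(u^jf)$ for all $j\geq0$. The companion is
\emph{cuspidal} if it lies in $S'\otimes A$.

\medskip
We define $\cC$ and $\cC_0$ as in the introduction, and let $c(\fm)$ be the
dimension of the space of $f\in M\otimes\F$ having a companion. We check in
2.3 that this agrees with the classical definition.

\sub{1.3. Residues at the supersingular points.}
Let $v$ be a supersingular point of the smooth compactification of
$Z_n\otimes\F_p$, and let $k_v((t))$ be the completed function field there. A
rational uniformizer is a $p$-basis both of the function field and of its
completion. So $V_n/p\to k_v((t))$ is relatively perfect, and lifts uniquely to
a $p$-adically complete, $p$-torsion-free $V_n$-algebra $D_v$. Explicitly,
$D_v$ is the $p$-adic completion of $W_v((t))$, where $W_v=W(k_v)$.

Put $D_n=\prod_vD_v=D_1\otimes_{V_1}V_n$. By uniqueness, the correspondences
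of 1.1 extend to the $D_n$, with the same relations among them. The $\dia a_p$
fix all geometric supersingular points, and hence act trivially on
$\prod_vW_v$. Define $\cD(A)\supseteq\cV'(A)$ in the same way as $\cV'(A)$,
with $\bigcup D_n$ in place of $V$. This functor is again exact.

Let $\Res:\Omega^1_{D_1}\to\Z_p$ be the sum of the traces of the local
residues. (All differentials are continuous.) It commutes with trace maps, and
kills $\Omega^1_{V_1}$ by the residue theorem. The Kodaira--Spencer isomorphism
$H\mapsto H\,dq/q$ identifies functions of weight two with differentials on
$Z_1$ that are invariant under the $\dia a_p$ and have at most simple poles at
the cusps. Let $w=w_N$ be the operator of [O2, (2.4.2)], defined by the same
formula on every $Z_n$. It is an automorphism of $\cV(\Lambda)$ and of
$\cV_0(\Lambda)$. We set
\[ \{G,F\}=\Res\Big(G\cdot wF\,\frac{dq}q\Big)\in A
\qquad(G\in\cD(A),\ F\in\cV(\Lambda)). \]

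\begin{stmt}{Lemma (1.3.1)}
An element $G\in\cD(A)$ lies in $\cV'(A)$ if and only if
$\{G,\cV_0(\Lambda)\}=0$. It lies in $\cV_0'(A)$ if and only if
$\{G,\cV(\Lambda)\}=0$.
\end{stmt}

\begin{proof}
Necessity is the residue theorem. It remains to show that the maps
\[ \cD(A)/\cV'(A)\to\Hom_\Lambda(\cV_0(\Lambda),A),\qquad
\cD(A)/\cV_0'(A)\to\Hom_\Lambda(\cV(\Lambda),A) \]
are injective for finite $A$. The sources are exact in $A$ and the targets are
left exact, so we may take $A=\F$. Now let $\mathcal L$ be a line bundle on a
smooth affine curve. By Serre duality, a family of Laurent expansions at the
missing points comes from a section of $\mathcal L$ if it is orthogonal to all
sections of $\mathcal L^{-1}\otimes\Omega^1$. Apply this on $Z_1\otimes\F$ to
the structure sheaf and to the ideal of the cusps, and take eigenspaces under
$(\Z/p\Z)^\times$.
\end{proof}

\begin{stmt}{Lemma (1.3.2)}
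We have $\{\dia aG,F\}=\{G,\dia aF\}$, and
\[ \{\varphi G,F\}=\{G,\dia p^{-1}UF\},\qquad
\{T(l)G,F\}=\tau(l)\{G,T(l)F\}. \]
\end{stmt}

\begin{proof}
The first formula follows from $\dia a^{-1}w=w\dia a$.

As $\varphi^*(dq/q)=p\,dq/q$, the operator $U$ in weight two is the trace of
differentials along $\varphi$. So $\varphi$ is adjoint to $U$ for the pairing
without $w$. An isogeny of degree $p$ raises the Weil pairing on $E[N]$ to the
$p$-th power, whence $w^{-1}\varphi w=\dia p\varphi$. Therefore
$Uw=w\dia p^{-1}U$, which gives the second formula.

Finally $\pi_1^*(dq/q)=l\,\pi_2^*(dq/q)$. So $T(l)$ is adjoint to
$\pi_{2*}\pi_1^*$ for the pairing without $w$. The identity of correspondences
[O2, (2.4.4), (2.4.5)], whose proof applies on each $Z_n$, reads
$\pi_{2*}\pi_1^*w=w\,lT(l)\dia l_p^{-1}$. On $\cV(\Lambda)$ the right side is
$\tau(l)\,wT(l)$.
\end{proof}

\section*{\S2. A symmetric $\Lambda$-adic pairing}

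\sub{2.1. Local companions.}
The prime-to-$p$ part of $(\Z/N\Z)^\times$ acts on $M$ through a character.
Let $\cD^\circ(A)$ be the corresponding direct summand of $\cD(A)$. Choose
$u_0\in\cO^\times$ with $u-u_0\in\fm$.

\begin{stmt}{Lemma (2.1.1)}
Let $A$ be finite, and let $\mathcal Z\subseteq\cD^\circ(A)$ be a finite
$\Lambda[U]$-submodule on which $\varphi U=1$ and $U-u_0$ is nilpotent. Then
$\mathcal Z=0$.
\end{stmt}

\begin{proof}
Otherwise $\mathcal Z$ contains $z\neq0$ killed by $U-u_0$ and by the maximal
ideal of $\Lambda$, and we may take $A=\F$. Since $\varphi z=u_0^{-1}z$, a
power of $\varphi$ fixes $z$. So $z\in\prod_vk_v\otimes\F$. The $\dia a_p$ act
trivially on this ring, which forces $k\equiv2\pmod{p-1}$.

Frobenius sends $(E,\alpha)$ to $(E^{(p)},p^{-1}\mathrm{Fr}\circ\alpha)$, and for
supersingular $E$ the isogeny $\mathrm{Fr}^2$ is $p$ up to an isomorphism. Hence
$\varphi^2=\dia p^{-1}$ on $\prod_vk_v$, and $\dia pz=u_0^2z$. The only
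eigenvalue of $\dia p$ on $\cD^\circ(\F)$ is its eigenvalue on $M\otimes\F$. So
$u^2\equiv\dia p$, that is $U^2\equiv\dia p$, modulo $\fm$. This contradicts
(H1).
\end{proof}

\begin{stmt}{Proposition (2.1.2)}
There is a unique $\Lambda$-linear map $y:M\to\cD^\circ(\Lambda)$ such that
\[ y(f)-\varphi\,y(uf)=x(f)\qquad(f\in M). \]
It commutes with the $\dia a$, and satisfies $Uy=yu$ and
$T(l)y=\tau(l)\,yT(l)$.
\end{stmt}

\begin{proof}
Let $\wp(y)=y-\varphi yu$, acting on $\Hom_\Lambda(M,\cD^\circ(A))$. If
$\wp(y)=0$, then $Uy=yu$, and (2.1.1) applies to the image of $y$. So $\wp$ is
injective. This gives uniqueness, and with (1.2.1) it gives the last
assertion. It also shows that $\mathcal H(A)=\operatorname{Coker}\wp$ is an
exact functor of the finite module $A$.

We must show that the class of $x$ in $\mathcal H(\Lambda/\mathfrak a)$ vanishes
for every open ideal $\mathfrak a$. By exactness, the set of such ideals for
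which it vanishes is stable under finite intersections. By compactness, every
open ideal contains a finite intersection of kernels of maps
$\Lambda\to\cO_\varepsilon/p^j$ coming from points of weight two. Also,
multiplication by $p^b$ embeds $\mathcal H(\cO_\varepsilon/p^j)$ in
$\mathcal H(\cO_\varepsilon/p^{j+b})$. It therefore suffices to solve
$\wp(y)=p^bx$ over each $\cO_\varepsilon$, for some $b$ depending on
$\varepsilon$.

Let $f\in M\otimes\cO_\varepsilon$. Now $\kappa'=\varepsilon^{-1}$, so
$x(f)\in V_n\otimes\cO_\varepsilon$. Consider the differential
\[ \beta(f)=\sum_{j\geq0}d\big(\varphi^jx(u^jf)\big),\qquad
\beta(f)-\varphi^*\beta(uf)=dx(f). \tag{2.1.3} \]
It is a rational differential on $X_1(Np^n)$. By linearity it is enough to see
this for the forms (1.1.1). There $\beta(f_0(q^d))$ is a multiple of
$f_0^*(q^d)\,dq/q$, where $f_0^*$ has the coefficients
$\varepsilon^{-1}(m)a(m;f_0)$ for $p\nmid m$, and has $U$-eigenvalue
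$p\dia p/a(p;f_0)$. This $f_0^*$ is the primitive form attached to
$f_0\otimes\varepsilon^{-1}$. For cusp forms see [AL, \S\S1, 3]; for Eisenstein
series it is clear from the $q$-expansions.

Fix $v$, and take for $t$ a rational function on $X_1(Np^n)$ over $\Q_p$ that
lifts a uniformizer at $v$. The overconvergent series form a henselian
subfield of $D_v[1/p]$ with completion $D_v[1/p]$ (see [Ma, \S3]). This subfield
is thus algebraically closed in $D_v[1/p]$, and so contains the function field
of $X_1(Np^n)$. Hence $\beta(f)=\sum_ia_it^i\,dt/t$ with $a_i\to0$ geometrically
as $i\to-\infty$. After multiplication by a power of $p$, the part with $i<0$
is exact. So there is $b$ such that, for all $f$ and $v$, the class of
$p^b\beta(f)$ lies in $H^+\otimes\cO_\varepsilon$, where
\[ H^+=\operatorname{Im}\big(W_v[[t]]\,dt/t\to\Omega^1_{D_v}/dD_v\big)
\cong W_v\times\prod_{i\geq1}W_v/iW_v . \]
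By Taylor's formula, all liftings of Frobenius induce the same map on
$\Omega^1_{D_v}/dD_v$. Using $t\mapsto t^p$, we find
$\varphi^*H^+\subseteq pH^+$. Iterating (2.1.3), we see that the class of
$p^b\beta(f)$ lies in $\bigcap_jp^j(H^+\otimes\cO_\varepsilon)=0$.

We may thus write $p^b\beta(f)=dy(f)$, with $y(f)\in D_n\otimes\cO_\varepsilon$
linear in $f$. After projecting and increasing $b$, we have
$y(f)\in\cD^\circ(\cO_\varepsilon)$. By (2.1.3), the element
$y(f)-\varphi y(uf)-p^bx(f)$ is killed by $d$, and so lies in
$\prod_vW_v\otimes\cO_\varepsilon$. The $\dia a_p$ act on it both trivially and
through $\varepsilon^{-1}\neq1$. Hence it is zero.
\end{proof}

\sub{2.2. The pairing and its kernels.}
For $f\in M$ and $F\in\cV(\Lambda)$ we put
\[ [f,F]=\{y(f),F\}\in\Lambda . \]
By linearity, $y(f)\in\cD^\circ(A)$ and $[f,F]\in A$ are defined for
$f\in M\otimes A$.

\begin{stmt}{Theorem (2.2.1)}
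The pairing $[\ ,\ ]:M\times M\to\Lambda$ is symmetric, and every Hecke
operator is self-adjoint for it. Let $A$ be a finitely generated
$\Lambda$-module and $f\in M\otimes A$. Then:

{\rm i)} $f$ has a companion if and only if $[f,S]=0$;

{\rm ii)} $f$ has a cuspidal companion if and only if $[f,M]=0$.

\noindent When a companion exists, it is $y(f)$.
\end{stmt}

\begin{proof}
By (1.3.2) and (2.1.2), we have $[Tf,F]=[f,TF]$ for $T=\dia a$ and $T=T(l)$,
and for all $F\in\cV(\Lambda)$. Since $x(f)$ is cuspidal, $\{x(f),F\}=0$. Hence
\[ [f,F]=\{\varphi y(uf),F\}=[uf,\dia p^{-1}UF]=[U^{-1}f,UF], \]
and $U$ is self-adjoint as well. The same then holds for $e$ and for the
idempotent of $\fm$. So $[f,F]$ depends only on the projection of $F$ to $M$.

The space with basis (1.1.1) is a cyclic Hecke module. Indeed, distinct $f_0$
have distinct eigenvalues away from $N$, and $f_0(q^{N/N_0})$ generates all
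$f_0(q^d)$ under the $T(l)$ with $l\mid N$. A bilinear form on a cyclic module
over a commutative ring of self-adjoint operators is symmetric. So our pairing
is symmetric at all points of weight two, and hence over $\Lambda$.

By (1.3.1), $[f,S]=0$ means that $y(f)\in\cV'(A)$, and $[f,M]=0$ means that
$y(f)\in\cV'_0(A)$. Suppose that $g=y(f)$ lies in $\cV'(A)$. The relations in
(2.1.2) show that $g\in M'\otimes A$ and that $(1-\varphi U)U^jg=x(u^jf)$. So
$g$ is a companion of $f$.

Conversely let $g$ be a companion of $f$, and put $z=g-y(f)$. To see that $z=0$
we may take $A$ finite. We have $(1-\varphi U)U^jz=0$ for all $j$, so (2.1.1)
applies to $\Lambda[U]z$.
\end{proof}

\sub{2.3. Comparison with companions (mod $p$).}
Suppose that $3\leq k\leq p-1$, and put $k'=p+1-k$. Then $M\otimes\F$ is the
$\fm$-component of $M_k(\Gamma_1(N);\F)$, and similarly for cusp forms; cf.\
[O2, 1.3].

\begin{stmt}{Proposition (2.3.1)}
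A form $f\in M\otimes\F$ has a companion in the sense of {\rm (1.2.2)} if and
only if $\theta^{k'}f=\theta g$ for some $g\in M_{k'}(\Gamma_1(N);\F)$.
\end{stmt}

\begin{proof}
We use two facts from [Gr, \S5]. A function on $Z_1\otimes\F$ of weight $j$
(mod $p-1$) comes from a form of weight $j$ if and only if its poles at the
supersingular points have order at most $j$. Cusp forms of weight $k$ give
differentials without poles. (When $N\leq4$, measure orders after adding a
full level structure of level 3 or 4 prime to $N$. This covering has degree
prime to $p$.)

We have $x(f)=\theta^{k'-1}f$, a form of weight $k+(k'-1)(p+1)=pk'$. Let $m$ be
the largest order of a pole in $y(M\otimes\F)$. From
$\varphi y(uf)=y(f)-x(f)$ we get $pm\leq\max(m,pk')$, so $m\leq k'$. Thus a
companion in the sense of (1.2.2) is a form of weight $k'$, and it satisfies
the stated equation.

Conversely let $g$ be as stated. Then $d(g-y(f))=0$, so $g-y(f)$ is locally a
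$p$-th power. Its poles have order at most $k'<p$, so it has none. For
$h\in S\otimes\F$ we conclude that $[f,h]=\{g,h\}=0$. Now apply (2.2.1).
\end{proof}

\section*{\S3. Canonical modules of $p$-adic Hecke algebras}

\sub{3.1. The ideals $\cC$ and $\cC_0$.}
We use the following theorem of Zhao [Z, Theorem 1]: the Galois representation
of a $p$-ordinary cuspidal eigenform of weight two over $\Q$ without complex
multiplication is indecomposable on a decomposition group $\cG_p$ at $p$. We
view $\tau$ as a Galois character through the cyclotomic character.

\begin{stmt}{Lemma (3.1.1)}
Under {\rm (H3)}, the pairing has non-zero discriminant on $M$ and on $S$.
\end{stmt}

\begin{proof}
Over the fraction field of $\Lambda$, the cuspidal and Eisenstein parts of $M$
have no common system of eigenvalues, so they are orthogonal. It is thus enough
to treat $M$.

Suppose that the kernel is non-zero. Over some normal finite extension of
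$\Lambda$, it contains a normalized eigenform $f$. By (2.2.1), $f$ has a
cuspidal companion $g$, which is an eigenform. The associated representations
satisfy $\rho_g\cong\rho_f\otimes\tau$. Since $\rho_g$ is irreducible, $f$ is
cuspidal. Both representations have an unramified quotient on $\cG_p$ [Wi].
Hence $\rho_f|\cG_p$ has two quotient characters, equal to $1$ and $\tau^{-1}$
on inertia, and it splits. These characters remain distinct at a point of weight
two, so the specialization splits too. This contradicts (H3) and Zhao's
theorem.
\end{proof}

Write $^*$ for the $\Lambda$-dual. The pairing $(T,f)\mapsto a(1;Tf)$ identifies
$\fh$ with $S^*$. Under (H2) it identifies $\fH$ with $M^*$ (cf.\ [O2, 1.4, 1.5]).
So $M$ and $S$ are the canonical modules of $\fH$ and $\fh$, and there is a
unique $\fH$-linear map
\[ \mathcal U:M\to\fH\quad\text{with}\quad a(1;\mathcal U(h)f)=[f,h]. \]

\begin{stmt}{Theorem (3.1.2)}
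Let $N$ be arbitrary, and let $\fm$ satisfy {\rm (H1)--(H3)}.

{\rm i)} $\mathcal U$ induces isomorphisms $M\cong\cC_0$ and
$S\cong\cC\cong\cC\fh$.

{\rm ii)} The type of $\fH$ is the minimal number of generators of $\cC_0$. If
$\fh\neq0$, its type is the minimal number of generators of $\cC$.

{\rm iii)} Each of $\fH/\cC_0$ and $\fh/\cC\fh$ is zero or a Gorenstein ring of
dimension one.

{\rm iv)} If $\fh'=0$, then $\fH$ is Gorenstein.
\end{stmt}

\begin{proof}
We have $M\otimes A=\Hom_\Lambda(\fH,A)$. For an ideal $\mathfrak a$ of $\fH$, the
forms killed by $\mathfrak a$ make up $\Hom_\Lambda(\fH/\mathfrak a,A)$. As $A$
runs through the finite modules, their common annihilator is $\mathfrak a$. By
(2.2.1), the forms with a companion are those killed by $\mathcal U(S)$, and the
forms with a cuspidal companion are those killed by $\mathcal U(M)$. Hence
$\cC=\mathcal U(S)$ and $\cC_0=\mathcal U(M)$. With (3.1.1) this proves i), and
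ii) follows.

The torsion $\Lambda$-module $\fH/\cC_0$ has the free resolution
$0\to M\to M^*$. So it is zero or Cohen--Macaulay of dimension one, with
canonical module $\operatorname{Ext}^1_\Lambda(\fH/\cC_0,\Lambda)$. By symmetry
the resolution is its own dual, so this module is $\fH/\cC_0$. The same argument
applies to $0\to S\to S^*$. This proves iii).

If $\fh'=0$, every cuspidal companion is zero. The forms having one make up a
Hecke module on which $a(1;\cdot)$ vanishes, so they are zero. Thus
$\cC_0=\fH$, which proves iv).
\end{proof}

\sub{3.2. The numerical criterion and its converse.}
Let $c^0(\fm)$ be the dimension of the space of $f\in S\otimes\F$ having a
cuspidal companion.

\begin{stmt}{Theorem (3.2.1)}
Let $N$ be arbitrary, and let $\fm$ satisfy {\rm (H1)}. Then
\[ c(\fm)=\operatorname{rank}_\Lambda M/S+c^0(\fm), \]
and $c^0(\fm)=0$ if and only if $\fh=0$ or $\fh'=0$.
\end{stmt}

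\begin{proof}
Consider the restricted pairing $(M\otimes\F)\times(S\otimes\F)\to\F$. By
(2.2.1), i), its left kernel has dimension $c(\fm)$. By symmetry and (2.2.1),
ii), its right kernel has dimension $c^0(\fm)$. Computing its rank in two ways
gives the formula.

If the right kernel is non-zero, it contains a normalized eigenform, whose
companion is non-zero. So $S\neq0$ and $S'\neq0$. Conversely, in that case
$S\otimes\F$ and $S'\otimes\F$ contain normalized eigenforms. These are
companions by the definition of $S'$.
\end{proof}

Let $N=1$, let $4\leq k\leq p-3$, and let $\fm$ be Eisenstein. Then $M/S$ has rank
one, $\fh\neq0$ if and only if $p\mid B_k$, and $\fh'\neq0$ if and only if
$p\mid B_{k'}$. Together with (2.3.1), this completes the proof of Theorem 2.

\section*{\S4. The type of an Eisenstein component}

\sub{4.1. Two lemmas from commutative algebra.}
In this subsection $\cO$ is any complete discrete valuation ring, with prime
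element $\varpi$ and fraction field $\mathcal K$. Let $n,n'\geq1$. In
$\cO[[X_1,\dots,X_n,Y_1,\dots,Y_{n'}]]$ give the $X_i$ degree $1$ and the $Y_j$
degree $-1$. Let $P_d$ be the set of series homogeneous of degree $d$, and put
$P=\bigoplus P_d$. Thus $P_0=\cO[[X_iY_j]]$, and $P$ is the base change of
$\cO[X,Y]$ from $\cO[X_iY_j]$ to $P_0$. Let $J=(X_iY_j)\subset P_0$.

Take $F_1,\dots,F_n\in P_1$ and $G_1,\dots,G_{n'}\in P_{-1}$. Write
$F=\mathbf aX$ and $G=\mathbf a'Y$ with square matrices over $P_0$, and put
\[ R=P_0/(F_iY_j,\,X_iG_j),\qquad\delta=\det\mathbf a,\qquad
\delta'=\det\mathbf a'. \tag{4.1.1} \]
By Cramer's rule, $\delta J\subseteq(F_iY_j)$ and $\delta'J\subseteq(X_iG_j)$.

Let $K=K(F)\otimes K(G)$ be the graded Koszul complex over $P$, placed in
cohomological degrees $\leq0$. For a complex $C$ and a list $\mathbf z$ of
homogeneous elements, write $C_{\mathbf z}=R\Gamma_{(\mathbf z)}C$, computed with
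the \v Cech complex. Write $\sH^i(C)$ for the part of degree zero of $H^i(C)$, so
that $\sH^0(K)=R$. Let $^\vee$ denote Matlis duality over $P_0$. We need three
facts.

\smallskip
(a) \emph{$\sH^i(K_X)=0$ for $i\neq0$, and $\sH^0(K_X)\cong P_0/J$ has a generator
$\upsilon_X$ mapping to $\delta\in R$. The same holds for $K_Y$, with a generator
$\upsilon_Y$ mapping to $\delta'$.}

Indeed, the only local cohomology of $P$ along $(X)$ is
$H^n=(X_1\cdots X_n)^{-1}\cO[X^{-1},Y]$. It lies in degrees $\leq-n$, and is $\cO$
in degree $-n$. The basis elements of $K$ have degree $\leq n$, with equality only
for the top element of $K(F)$. This computes the cohomology. The exterior powers
of $\mathbf a$ give, by duality, a map $K(X)\to K(F)$ that is the identity at the
top and $\delta$ at the bottom. It represents the generator.

\smallskip
(b) \emph{$\delta\upsilon_Y$ lies in the image of $\sH^0(K_{X,Y})\to\sH^0(K_Y)$.}

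Indeed, $\upsilon_X$ and $\upsilon_Y$ come from $K(F)_X$ and $K(G)_Y$, and their
product in $K(F)_X\otimes K(G)_Y=K_{X,Y}$ maps to $\delta\upsilon_Y$.

\smallskip
(c) \emph{$\sH^i(K_{\varpi,X,Y})=0$ for $i\leq0$, and
$\sH^1(K_{\varpi,X,Y})\cong R^\vee$.}

Indeed, the only local cohomology of $P$ along $(\varpi,X,Y)$ is
\[ H^{n+n'+1}=(\mathcal K/\cO)\otimes
\big(\textstyle\prod X_i\prod Y_j\big)^{-1}\cO[X^{-1},Y^{-1}]. \]
So the complex starts in cohomological degree $1$. Its first term in degree zero
is $P_0^\vee$, and its first differential is dual to
$(F,G):P_{-1}^n\oplus P_1^{n'}\to P_0$.

\smallskip
Put $L=\operatorname{Cone}(K_X\to K)$. It is an iterated extension of shifts of
localizations of $K$ in which some $X_i$ is inverted. By (a),
$\sH^0(L)=R/\delta R$, and the only non-zero $\sH^i(K_{\varpi,Y})$ is
$\sH^1=\mathcal K/\cO$. With (c), this gives $\sH^i(L_{\varpi,Y})=0$ for $i<0$ and
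an exact sequence
\[ 0\to\sH^0(L_{\varpi,Y})\to R^\vee\to\mathcal K/\cO=(P_0/J)^\vee. \tag{4.1.2} \]

The first lemma is modelled on the description of the socle of a complete
intersection by a determinant, which underlies the numerical criterion of Wiles
and Lenstra (cf.\ [DRS]).

\begin{stmt}{Lemma (4.1.3)}
Suppose that $\xi=(\delta\bmod J)\in\cO$ is neither zero nor a unit. Let $T$ be a
quotient ring of $R/\delta R$ in which $(\xi/\varpi)\delta'\neq0$. Then
$T=R/\delta R$.
\end{stmt}

\begin{proof}
Multiplication by $\delta$ is homotopic to zero on $K[1/X_i]$. So a power of
$\delta$ kills the cohomology of $L_Y$. Each class is also killed by a power of $J$,
hence by a power of $\xi$. Therefore $L_{\varpi,Y}\to L_Y$ is a
quasi-isomorphism.

Put $W=\sH^0(L_Y)$. The last map in (4.1.2) is dual to a map $P_0/J\to R$, say
$1\mapsto\delta_1$. So $W\cong(R/\delta_1R)^\vee$. Its annihilator in $R$ is
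$\delta_1R=\delta_1\cO$, and its socle has length at most one.

Let $\upsilon\in W$ be the image of $\upsilon_Y$. It is killed by $J$, and by $\xi$
in view of (b). The natural map $W\to\sH^0(L)\to T$ sends it to $\delta'$. By
hypothesis, then, $(\xi/\varpi)\upsilon$ spans the socle of $W$ and has non-zero
image in $T$. Hence $W\to T$ is injective, and $\operatorname{Ker}(R\to T)$ lies in
$\delta_1\cO$.

In particular $\delta=b\delta_1$ with $b\in\cO$. The annihilator of $\upsilon$ in
$\cO$ is $(\xi)$, and $\delta_1\upsilon=0$. So $\xi$ divides $\delta_1\bmod J$, and
$b$ is a unit.
\end{proof}

\begin{stmt}{Lemma (4.1.4)}
Let $\overline R$ be defined as in {\rm (4.1.1)}, over a field $\F$ in place of
$\cO$. If $\mathbf a$ and $\mathbf a'$ have coranks $r\geq1$ and $r'\geq1$ modulo
$J$, then
\[ \dim_\F\overline R\geq1+\binom ri\binom{r'}j\qquad
(1\leq i\leq r,\ 1\leq j\leq r'). \]
\end{stmt}

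\begin{proof}
We may take $\F$ algebraically closed. If some $F_i$ or $G_j$ has a linear term, use
it as a variable and eliminate it. So we may assume that $n=r$, $n'=r'$, and that
the matrices vanish modulo $J$. Put $\cO=\F[[\varpi]]$ and $\fn=(\varpi,J)$, and
consider all rings (4.1.1) for which the matrices have entries in $\fn$. It is
enough to bound $\dim R/(\varpi,\fn^{m+1})$ for these, where $m=i+j-1$.

First take diagonal matrices whose entries are general linear forms in $\varpi$
and the products $X_aY_b$. Consider a zero of $(F,G)$ at which exactly $s\geq1$ of
the $X_a$ and $s'$ of the $Y_b$ are non-zero. The point $(\varpi,X_aY_b)$ lies on one
of finitely many fixed cones of dimension at most $s+s'$, and it satisfies $s+s'$
general linear equations. So it is the origin. Hence $\varpi$ and the $Y_b$ are
nilpotent in each $P[1/X_a]/(F,G)$, and $L_{\varpi,Y}\to L$ is a quasi-isomorphism.
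Thus $\sH^{<0}(L)=0$, and $\sH^{<0}(K)=0$ by (a).

Give $\varpi$ and the $X_aY_b$ weight one. The Hilbert series $\sum h_dz^d$ of $R$ is
then $(1-z)^{-1}$ times the diagonal part of
\[ \Big(\frac{1-z\mathsf x}{1-\mathsf x}\Big)^r
\Big(\frac{1-z\mathsf y}{1-\mathsf y}\Big)^{r'},\qquad z=\mathsf{xy}. \]
Write $(1-z\mathsf x)/(1-\mathsf x)=1+(1-z)\mathsf x/(1-\mathsf x)$, and use the
identity
\[ (1-z)^{a+b-1}\sum_{d\geq1}\binom{d-1}{a-1}\binom{d-1}{b-1}z^d
=\sum_{s\geq0}\binom{a-1}s\binom{b-1}sz^{a+b-1-s}. \]
We obtain
\[ \sum h_dz^d=\frac1{1-z}+\sum_{a,b\geq1}\ \sum_{s\geq0}
\binom ra\binom{r'}b\binom{a-1}s\binom{b-1}sz^{a+b-1-s}. \]
In particular $h_m\geq1+\binom ri\binom{r'}j$.

For arbitrary matrices, filter the degree zero part of $K$ by giving the $X_a,Y_b$
weight $1/2$ and the Koszul generators weight $3/2$. Modulo weights $>d$ we get a
finite-dimensional complex with $H^0=R/\fn^{d+1}$. It depends on finitely many
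coefficients of the matrices, which range over an affine space. In the example
above it is exact at $K^{-1}$. So the ranks of the two adjacent differentials are
constant on a Zariski neighbourhood of that example. Taking $d=m-1$ and $d=m$, we
find on a dense open set
\[ \dim R/(\varpi,\fn^{m+1})\geq\dim R/\fn^{m+1}-\dim R/\fn^m=h_m . \]
The left side is upper semicontinuous, so it is at least $h_m$ everywhere.
\end{proof}

\sub{4.2. Galois representations.}
We return to the notation of 1.1, and place ourselves in the situation of
[O2, 3.3]. Thus $p\nmid\phi(N)$ and $3\leq k\leq p-1$. We take primitive Dirichlet
characters $\chi,\psi$ whose conductors have product $N$, with
$\chi\psi(-1)=(-1)^k$, and we exclude the case $N=1$, $k=p-1$. Let $\cE$ and $\cE'$
be the normalized $\Lambda$-adic Eisenstein series with $T(l)$-eigenvalues
\[ \psi(l)+\chi(l)\tau(l)^{-1}\quad\text{and}\quad\chi(l)+\psi(l)\tau(l). \]
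Let $\fm$ be the maximal ideal of $\cE$. Then $\cE'\in M'$ is a companion of $\cE$.
Conditions (H1)--(H3) hold (for (H2), see [O2, (1.5.3)]), and (H2) holds for $M'$
too.

Let $\cG$ be the Galois group of the maximal extension of $\Q$ unramified outside
$Np\infty$. Put $\tilde\eta=\chi\psi^{-1}\tau^{-1}$, and let $\eta$ be its residual
character. It is odd, and equals $\omega^{k-1}\neq1,\omega$ on inertia at $p$. Let
$\fX$ be the $\Lambda$-module with
\[ \Hom_\Lambda(\fX,A)=\operatorname{Ker}\big(H^1(\cG,A(\tilde\eta^{-1}))\to
H^1(\cG_p,A(\tilde\eta^{-1}))\big) \]
for finite $A$, and define $\fX'$ with $\tilde\eta$ in place of $\tilde\eta^{-1}$. Up to
twists, these are odd eigenspaces of the Galois group of the maximal abelian
pro-$p$ extension of $\Q(\mu_{Np^\infty})$ unramified outside $N$. We put
\[ r=\dim_\F\fX\otimes\F,\qquad r'=\dim_\F\fX'\otimes\F . \]

By [O1, (1.5.5)], recalled in [O2, 3.2], $M/S$ is free of rank one. The image of
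$\cE$ in it is given by a Kubota--Leopoldt series times the Euler factors at the
primes of $N$ not dividing the conductor of $\chi\psi^{-1}$. By the main conjecture
[MW], this product is a characteristic series of $\fX$; the Euler factors account for
tame inertia at those primes. The same holds for $\cE'$. So, if $\xi$ and $\xi'$ are
characteristic series of $\fX$ and $\fX'$,
\[ M/(S+\Lambda\cE)\cong\Lambda/\xi,\qquad
M'/(S'+\Lambda\cE')\cong\Lambda/\xi'. \tag{4.2.1} \]

We next present the liftings of
$\bar\rho=\operatorname{diag}(\bar\psi,\bar\chi\bar\omega^{k-1})$. They factor through
$\Pi\rtimes\Delta$, where $\Delta\cong\operatorname{Gal}(\Q(\mu_{Np})/\Q)$ has order
prime to $p$, and $\Pi$ is the maximal pro-$p$ quotient of
$\operatorname{Ker}(\cG\to\Delta)$. Define $\Pi_p\rtimes\Delta_p$ likewise for $\cG_p$,
and choose the complement $\Delta$ to contain $\Delta_p$. Let $\mathcal R$ be the
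universal ring for liftings $\rho=(\rho_{ij})$ that equal the Teichm\"uller lifting on
$\Delta$. Diagonal conjugation grades it topologically, with $\rho_{12}$ of degree $1$
and $\rho_{21}$ of degree $-1$.

By obstruction theory, $\mathcal R$ has a homogeneous presentation with variables dual
to $H^1(\cG,\operatorname{ad}\bar\rho)$ and relations indexed by a basis of the dual of
$H^2(\cG,\operatorname{ad}\bar\rho)$. This is compatible with restriction to $\cG_p$
(cf.\ [B]). Write $h^i=\dim H^i$, and put $n=h^1(\cG,\eta^{-1})$, $n'=h^1(\cG,\eta)$.
Since $p\nmid\phi(N)$, we have $h^1(\cG,\F)=1$. The Euler characteristic formula
gives
\[ h^2(\cG,\F)=0,\qquad h^2(\cG,\eta^{-1})=n-1,\qquad h^2(\cG,\eta)=n'-1 . \]
Let $\gamma\in\Pi$ be an element of inertia at $p$ generating the group of the
cyclotomic $\Z_p$-extension. As variables of degree zero we take $\det\rho(\gamma)-1$
and $\rho_{11}(\gamma)-1$. The first makes $\mathcal R$ a $\Lambda$-algebra with
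$\det\rho=\chi\psi\tau^{-1}$. We set the second equal to zero. There remain variables
$X_1,\dots,X_n$ and $Y_1,\dots,Y_{n'}$, which we take to be values of $\rho_{12}$ and
$\rho_{21}$. There are $n-1$ relations of degree $1$, and relations
$G_1,\dots,G_{n'-1}$ of degree $-1$. We now use the notation of 4.1 with coefficients
in $\Lambda$.

The ideal generated by $\rho_{21}(\cG_p)$ is generated by the variables of degree $-1$
of the local presentation. As $h^1(\cG_p,\eta)=1$, there is just one. Let
$G_{n'}\in P_{-1}$ lift it.

Similarly, $\rho_{12}(\cG_p)$ gives $1+h^2(\cG_p,\eta^{-1})$ elements of $P_1$, and the
ideal they generate contains the local relations of degree one. By Poitou--Tate
duality, $H^2(\cG,\eta^{-1})\to H^2(\cG_p,\eta^{-1})$ is surjective; this could fail only
for $N=1$ and $\eta^{-1}=\omega$, the excluded case. So $h^2(\cG_p,\eta^{-1})$ of the
$n-1$ global relations may be taken to be local ones. Hence the relations of degree
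one, together with the condition $\rho_{12}(\cG_p)=0$, are generated by $n$ elements
$F_1,\dots,F_n\in P_1$.

Define $R$, $\delta$, $\delta'$ by (4.1.1). Consider the points of
$\Lambda[[X,Y]]/(F,Y)$ in the square-zero extension $\Lambda\oplus A$, with $X_i$ mapping
into $A$. They are the cocycles with values in $A(\tilde\eta^{-1})$ that vanish on
$\Delta$ and on $\cG_p$. As $\eta|\Delta_p\neq1$, they form $\Hom_\Lambda(\fX,A)$. So
$\mathbf a\bmod J$ is a presentation matrix of $\fX$, and likewise $\mathbf a'\bmod J$ is
one of $\fX'$. We may therefore take
\[ \xi=\delta\bmod J,\qquad\xi'=\delta'\bmod J. \tag{4.2.2} \]

\begin{stmt}{Proposition (4.2.3)}
There are surjections of $\Lambda$-algebras $\lambda:P_0\to\fH$ and
$\lambda':P_0\to\fH'$ such that:

{\rm i)} $\lambda$ kills all $F_iY_j$, and the $X_iG_j$ with $j<n'$, while $\lambda'$ kills
all $X_iG_j$;

{\rm ii)} $\lambda(\delta)$ maps to zero in $\fh$;

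{\rm iii)} $\cC=\lambda(\operatorname{Ker}\lambda')$ and $\cC_0=\cC+\lambda(\delta')\fH$.
\end{stmt}

\begin{proof}
The prime-to-$p$ conductor of $\bar\rho$ is $N$. So at points of weight two for $\kappa$,
resp.\ $\kappa'$, all eigenforms belonging to $M$, resp.\ $M'$, are primitive of tame
level $N$. Hence $\fH\times\fH'$ embeds in a product of copies of $\overline\Z_p$ indexed
by these eigenforms.

To an eigenform $f$ for $M$ attach $\rho_f$, and to an eigenform $g$ for $M'$ attach
$\rho_g\otimes\tau^{-1}$. In a basis diagonalizing $\Delta$, all products
$\rho_{12}(\sigma)\rho_{21}(\sigma')$ lie in the maximal ideal. After a diagonal
conjugation over a ramified extension, the representation therefore lifts $\bar\rho$. By
ordinarity [Wi], $\rho_{12}(\cG_p)=0$ in the first case and $\rho_{21}(\cG_p)=0$ in the
second. In both cases $\rho_{11}|\cG_p$ is unramified. We get a map from $P_0$ to the
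above product, satisfying i).

Using the idempotents of $\cO[\Delta]$, we can write $\rho_{11}(\sigma)$ as a linear
combination of traces. Moreover
$\rho_{12}(\sigma)\rho_{21}(\sigma')=\rho_{11}(\sigma\sigma')-\rho_{11}(\sigma)\rho_{11}(\sigma')$.
So the image $\mathbf T$ of $P_0$ is generated by traces. By Chebotarev's theorem, it is
the $\Lambda$-subalgebra of $\fH\times\fH'$ generated by the $(\tau(l)T(l),T(l))$ with
$l\nmid Np$.

It contains these elements for $l\mid N$ as well. If $\chi$ and $\psi$ are both ramified
at $l$, the element is zero. Otherwise each representation is, at $l$, the sum of an
unramified character giving the eigenvalue of $T(l)$ and a character equal to $\chi\psi$
on inertia. The value of the former at Frobenius is a fixed $\cO$-linear combination of
two traces. Also $\mathbf T$ contains $(u,U)$, the value of $\rho_{22}$ at a Frobenius
element at $p$ acting trivially on $\mu_{p^\infty}$. Hence $\mathbf T$ is the
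$\Lambda$-span of the elements
\[ (\tau(m)T(m)u^j,\ T(m)U^j)\qquad(p\nmid m,\ j\geq0), \]
and both projections $\lambda,\lambda'$ are surjective.

View forms with coefficients in $A$ as linear maps from the Hecke algebra to $A$.
Definition (1.2.2) now says that $f\circ\lambda=g\circ\lambda'$. So $f$ has a companion
if and only if it kills $\lambda(\operatorname{Ker}\lambda')$. It has a cuspidal one if and
only if it kills $\lambda(\operatorname{Ker}(P_0\to\fh'))$.

The ideal $J$ vanishes at the Eisenstein points, and $P_0/J=\Lambda$. So $\lambda(J)$ and
$\lambda'(J)$ are the annihilators of $\cE$ and $\cE'$. Their images in $\fh$ and $\fh'$
contain non-zero elements of $\Lambda$. By i) they are killed by $\lambda(\delta)$ and
$\lambda'(\delta')$, respectively. Hence $\delta$ vanishes in $\fh$, and $\delta'$ in $\fh'$.
Finally, by duality and (4.2.1), evaluation at $\cE'$ maps
$\operatorname{Ker}(\fH'\to\fh')=(M'/S')^*$ isomorphically onto $\xi'\Lambda$. By (4.2.2),
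$\lambda'(\delta')$ generates this kernel. This proves iii).
\end{proof}

\sub{4.3. Applications.}
By (4.2.3), $\lambda$ induces a surjection $R\to\fH/\cC$.

\begin{stmt}{Theorem (4.3.1)}
In the situation of {\rm 4.2}, the map $R\to\fH/\cC$ is an isomorphism. The ideal $\cC$ is
generated by the images of the elements $\rho_{12}(\sigma)\rho_{21}(\sigma')$ with
$\sigma\in\cG$ and $\sigma'\in\cG_p$, and it can be generated by $r$ elements.
\end{stmt}

\begin{proof}
Since $\cE$ has a companion, the augmentation $R\to R/JR=\Lambda$ factors through
$\fH/\cC$. If $\xi$ is a unit, then $JR=0$ and the first assertion follows. Assume that it
is not.

By (3.1.1), we can choose an $\cO$-algebra map $\Lambda\to\cO$, with kernel $(\pi)$, under
which neither $\xi$ nor the discriminant of $S$ vanishes. Denote base change along it by
a subscript $\cO$. Consider
\[ T=(\fh/\cC\fh)_\cO=\operatorname{Coker}(S_\cO\to S_\cO^*), \]
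which is a quotient of $R_\cO/\delta R_\cO$ by (4.2.3), ii). By (4.2.3), iii) and (3.1.2),
the ideal $\delta'T=\cC_0T$ is the image of $M_\cO\to S_\cO^*\to T$. It is thus isomorphic
to $M_\cO/(S_\cO+S_\cO^\perp)$.

Here $S_\cO^\perp$ has rank one, because the pairing on $S_\cO$ is non-degenerate. It
contains $\cE$, and $a(1;\cE)=1$. So $S_\cO^\perp=\cO\cE$, and (4.2.1) gives
\[ \delta'T\cong\cO/\xi . \]
Lemma (4.1.3) now shows that $T=R_\cO/\delta R_\cO$.

The kernel of $R_\cO\to(\fH/\cC)_\cO$ therefore lies in $\delta R_\cO=\delta\cO$. The
augmentation is injective on $\delta\cO$, so this kernel is zero. Next, $\fH/\cC$ is the
cokernel of a map $S\to\fH$ of free $\Lambda$-modules that is injective modulo $\pi$.
So $\pi$ is not a zero-divisor on $\fH/\cC$. Nakayama's lemma gives $R\cong\fH/\cC$.

By (4.2.3), i), it follows that $\cC=\lambda(P_1G_{n'})$. This is the stated ideal. It is a
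quotient of $P_1/\sum P_0F_i$, whose reduction modulo $J$ is $\fX$. Hence it can be
generated by $r$ elements.
\end{proof}

\begin{stmt}{Theorem (4.3.2)}
In the situation of {\rm 4.2}, we have $t(\fm)=c(\fm)=1$ if $rr'=0$. Otherwise
\[ t(\fm)\leq r+1,\qquad
c(\fm)\geq1+\binom r{\lfloor r/2\rfloor}\binom{r'}{\lfloor r'/2\rfloor}. \]
In particular $t(\fm)\leq c(\fm)$. If $\fH$ is not Gorenstein, then $d=t(\fm)-1$ satisfies
$\binom d{\lfloor d/2\rfloor}<c(\fm)$.
\end{stmt}

\begin{proof}
By duality and (4.3.1), $c(\fm)=\dim_\F(\fH/\cC)\otimes\F=\dim_\F R\otimes\F$. By (3.1.2)
and (4.3.1), the $\fH$-module $S\cong\cC$ has $r$ generators. Since $M/S\cong\Lambda$, we
get $t(\fm)\leq r+1$.

If $rr'=0$, then $\delta$ or $\delta'$ is a unit. So $R=\Lambda$ and $c(\fm)=1$. When $r=0$
we already have $t(\fm)=1$. When $r'=0$, (4.2.3), iii) gives $\cC_0=\fH$, and $t(\fm)=1$ by
(3.1.2).

If $rr'\neq0$, apply (4.1.4) to $R\otimes\F$ with $i=\lceil r/2\rceil$ and
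$j=\lceil r'/2\rceil$. The last two assertions follow because
$\binom r{\lfloor r/2\rfloor}$ is at least $r$ and is non-decreasing in $r$.
\end{proof}

\noindent\textbf{Example (4.3.3).}
The case $rr'\neq0$ does occur. Take $p=5$, $N=83$, $k=k'=3$, $\psi=1$, and $\chi$
quadratic. Then $\eta=\eta^{-1}$ is the character of $\Q(\sqrt{-415})$, whose class number
is $10$. So $r=r'=1$ and $c(\fm)\geq2$, and the theorem of [O2] does not apply. Here $\cC$
is principal by (4.3.1). Hence $\fh$ is Gorenstein, and $\fH$ has type at most two.

\end{document}
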